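\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Shrinkers with Pinched Weyl Tensor]{On the Classification of Shrinking Solitons with Pinched Weyl Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete shrinking gradient Ricci soliton of dimension $n\geq 4$ with $|W|\leq \scal/(100n)$ is a finite quotient of $\R^n$ or of a cylinder $S^k\times\R^{n-k}$. The order $1/n$ is optimal. For $n\geq 30$ this yields the sharp bound on $|W|/\scal$ that forces a shrinking soliton to be conformally flat. We also find the sharp one-sided bound for all $n\geq5$. The main estimate proves part of a conjecture of B\"ohm and Wilking on invariant curvature cones.
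\end{abstract}

\maketitle

\section{Introduction}

A complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a shrinking gradient Ricci soliton, or \emph{shrinker}, if
\[
\Ric+\mathrm{Hess}f=\lambda g
\]
for a constant $\lambda>0$. The simplest examples are $\R^n$ and the round cylinders $S^k\times\R^{n-k}$, $2\leq k\leq n$.

Shrinkers with vanishing Weyl tensor $W$ were studied by Eminenti, La Nave and Mantegazza \cite{ELM} in the compact case, and by Ni and Wallach \cite{NW} under curvature assumptions. Petersen and Wylie \cite{PW} then proved the following.

\begin{theorem}[Petersen--Wylie]\label{PW}
A shrinker of dimension $n\geq3$ with $W=0$ and $\int_M|\Ric|^2e^{-f}d\mathrm{vol}<\infty$ is a finite quotient of $\R^n$, $S^{n-1}\times\R$ or $S^n$.
\end{theorem}

Zhang \cite{Zhang} removed the integral condition, and Munteanu and Sesum \cite{MS} showed that it always holds. The equation $W=0$ has since been replaced by weaker equations: $\mathrm{div}\,W=0$ \cite{FG,MS}, vanishing of the Bach tensor \cite{CC}, $\mathrm{div}^4W=0$ \cite{CMM}, and $i_{\nabla f}W=0$ \cite{LY}.

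Less is known in general dimensions when $W$ only satisfies an inequality. Catino \cite{Catino} obtained the three models of Theorem \ref{PW} when $\Ric\geq0$ and $|W|\,\scal$ is bounded by a multiple of $\bigl(|E|-\scal/\sqrt{n(n-1)}\bigr)^2$, where $E$ is the traceless Ricci tensor. This bound degenerates to $W=0$ at the Ricci tensor of $S^{n-1}\times \R$. Nonflat shrinkers with uniformly positive isotropic curvature are also quotients of $S^n$ or $S^{n-1}\times\R$; see \cite{LNW} for $n=4$, \cite{Naff} for $n\geq12$, and the recent work of Brendle and Tsiamis \cite{BT} for all dimensions. Both kinds of hypothesis restrict the Ricci tensor.

Our main result compares $W$ with the scalar curvature alone. Here $|W|$ is the Hilbert--Schmidt norm of $W$ as an operator on $\wedge^2TM$, which is half of its tensor norm.

\begin{theorem}\label{main}
Let $(M^n,g,f)$ be a shrinker with $n\geq4$ and
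\[
|W|\leq\frac{1}{100}\,\frac{\scal}{n}.
\]
Then $M$ is a finite quotient of $\R^n$ or of $S^k\times\R^{n-k}$ for some $3\leq k\leq n$. When $n\geq13$ the constant $\frac1{100}$ can be replaced by the larger constant
\[
\delta_n=\frac{n-9}{18(n-1)}.
\]
\end{theorem}

No sign or growth condition is placed on the curvature. The dependence on $n$ is optimal, as the Einstein metric on $S^2\times S^{n-2}$ has $|W|\leq\frac{2}{\sqrt3}\frac{\scal}{n}$. On $S^k\times\R^{n-k}$ we have
\begin{equation}\label{cyl}
\frac{|W|^2}{\scal^2}=\frac{(n-k)(n-k-1)}{2(n-1)(n-2)k(k-1)},
\end{equation}
so the number of cylinders that satisfy the hypothesis grows linearly with $n$. In particular the theorem reaches past the first example that is not conformally flat, and this gives a sharp gap.

\begin{corollary}\label{gap}
If $n\geq30$, a shrinker with
\[
|W|\leq\frac{\scal}{(n-2)\sqrt{(n-1)(n-3)}}
\]
is a finite quotient of $\R^n$, $S^n$, $S^{n-1}\times\R$ or $S^{n-2}\times\R^2$. On the last space equality holds everywhere.
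\end{corollary}

We do not claim that $\delta_n$ is the best constant, and we leave the corollary open for $5\leq n\leq29$. A one-sided bound, however, can be made sharp in all of these dimensions. The complex sectional curvatures of a curvature operator $S$ are the numbers $S(\varphi)=\langle S\varphi,\bar\varphi\rangle$, where $\varphi=v\wedge w$ and $v,w$ are Hermitian orthonormal complex vectors. They are bounded below by the least eigenvalue of $S$.

\begin{theorem}\label{onesided}
Let $(M^n,g,f)$ be a shrinker with $n\geq5$ such that all complex sectional curvatures of $W$ satisfy
\begin{equation}\label{lower}
W(\varphi)\geq-\frac{\scal}{(n-1)(n-2)^2}.
\end{equation}
Then $M$ is a finite quotient of $\R^n$, $S^n$, $S^{n-1}\times\R$ or $S^{n-2}\times\R^2$. On the last space equality is attained at every point.
\end{theorem}

As in \cite{PW}, the proofs apply a Liouville theorem to a ratio of curvature quantities. For Theorem \ref{main} the ratio is equivalent to $|\cR|^2/|\Ric|^2$, where $\cR$ is the curvature operator. Its sublevel sets are the cones
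\[
\Omega_c=\{\cR:\ c|\cR|^2\leq|\Ric|^2,\ \scal>0\},\qquad n-2\leq c\leq2(n-1).
\]
An unpublished conjecture of B\"ohm and Wilking says that for $n\geq12$ they are all invariant under Hamilton's ODE; see \cite{Beitz,Xu}. Beitz \cite{Beitz} verified this for $c$ close to $2(n-1)$, and derived rigidity results for shrinkers from the conjecture. Xu \cite{Xu}, building on estimates of Huisken \cite{Huisken}, proved it for $c\geq2(n-1)-4/n$ when $n\geq11$. Our estimate covers a fraction of the conjectured range that does not tend to zero with $n$.

\begin{corollary}\label{cones}
If $n\geq13$ and $0\leq2(n-1)-c\leq\frac{2(n-9)^2}{163n}$, then $\Omega_c$ is invariant under the ODE $\frac{d}{dt}\cR=\cR^2+\cR^\#$.
\end{corollary}

The difficulty is that the estimate is an equality on every cylinder, so one cannot simply perturb from the sphere. Instead we expand $\cR$ about the line spanned by $\Ric\wedge\Ric$, which contains $\cR$ for all the cylinders at once.

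Section 2 collects formulas for curvature operators. Section 3, which is purely algebraic, contains the main estimate. In Section 4 we prove the Liouville theorem and classify shrinkers with $n\geq13$. Section 5 proves Theorem \ref{onesided}, which also supplies the low dimensional cases of Theorem \ref{main}.

\section{Formulas for Curvature Operators}

Throughout, $n\geq4$ and $p=n-2$. We follow the conventions of \cite{BW}. Thus $\{e_i\wedge e_j\}_{i<j}$ is orthonormal, $R_{ijij}$ is a sectional curvature, and $|\cR|^2=\frac14\sum R_{ijkl}^2$. For symmetric endomorphisms we set $(h\wedge k)(x\wedge y)=\frac12(hx\wedge ky+kx\wedge hy)$ and $I=g\wedge g$. A subscript $0$ denotes the traceless part, and a subscript $W$ the Weyl part. We write
\[
E=\Ric_0,\qquad X=(E^2)_0,\qquad T=(E\wedge E)_W.
\]
The Weyl decomposition and its norm are
\begin{align}
\cR&=W+\frac2p\,\Ric\wedge g-\frac{\scal}{(n-1)p}\,I,\label{weyl}\\
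\frac{|\Ric|^2}{p}-|\cR|^2&=\frac{\scal^2}{2(n-1)p}-|W|^2.\label{norm}
\end{align}
The Ricci tensor of $h\wedge h$ is $(\tr h)h-h^2$, and $|h\wedge h|^2=\frac12(|h|^4-|h^2|^2)$. So (\ref{norm}) applied to $E\wedge E$ gives
\begin{equation}\label{T}
|T|^2=\frac{p}{2(n-1)}|E|^4-\frac{n}{2p}|X|^2.
\end{equation}

A curvature operator also acts on $2$-tensors, by $(\hat\cR h)_{ik}=\sum R_{ijkl}h_{jl}$. This action is self-adjoint. By the Bianchi identity it agrees with $\cR$ on skew tensors. On symmetric tensors we have $\hat\cR g=\Ric$ and $\langle\hat\cR h,k\rangle=2\langle\cR,h\wedge k\rangle$. Since $|h\wedge h|\leq|h|^2/\sqrt2$, it follows that
\begin{equation}\label{op}
|\hat\cR h|\leq\sqrt2\,|\cR|\,|h|\qquad\text{for symmetric }h.
\end{equation}

Let $Q(\cR)=\cR^2+\cR^\#$. In components,
\[
Q(\cR)_{ijkl}=\sum_{a,b}\bigl(\tfrac12R_{ijab}R_{klab}+R_{iakb}R_{jalb}-R_{ialb}R_{jakb}\bigr).
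\]
On a shrinker the operator $\Delta_f=\Delta-\nabla_{\nabla f}$ satisfies (\cite{PW}, Lemma 2.1)
\begin{equation}\label{Lap}
\Delta_f\cR=2\lambda\cR-2Q(\cR).
\end{equation}
We need the following identities from \cite{BW}, Section 2 (see also \cite{Xu}, Section 2.3). The scalar curvature of $Q(\cR)$ is $|\Ric|^2$, and its Ricci tensor is
\begin{equation}\label{QRic}
\hat\cR(\Ric)=\hat W(E)+\frac{p\,\scal}{n(n-1)}E-\frac2pX+\frac{|\Ric|^2}{n}g.
\end{equation}
Moreover, for $\mu\in\R$,
\begin{equation}\label{QW}
Q(\cR)_W=Q(W)+\frac1pT,\qquad Q(W+\mu I)=Q(W)+(n-1)\mu^2I.
\end{equation}

Put $\tau(\cR)=\langle Q(\cR),\cR\rangle$. The component formula shows that $\tau(\cR)=\tr\cR^3+\frac12\tr\hat\cR^3$. The associated symmetric trilinear form is therefore
\begin{equation}\label{tri}
\tau(A,B,C)=\tr(ABC)+\tfrac12\tr(\hat A\hat B\hat C),
\end{equation}
and $\tau(A,A,B)=\langle Q(A),B\rangle$. The next two lemmas bound this form independently of the dimension.

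\begin{lemma}\label{J}
If $h$ is symmetric and $Y$ is a curvature operator, then
\[
\tau(h\wedge h,Y,Y)\leq\tfrac12|\hat Yh|^2+\tfrac12|h_0|^2|Y|^2.
\]
\end{lemma}

\begin{proof}
In an eigenbasis of $h$, formula (\ref{tri}) reads
\[
\tau(h\wedge h,Y,Y)=\tfrac14\sum h_ih_jY_{ijkl}^2+\tfrac12|\hat Yh|^2-\tfrac12\sum h_ih_kY_{ijkl}Y_{kjil}.
\]
The Bianchi identity gives $2Y_{ijkl}Y_{kjil}=Y_{ijkl}^2+Y_{kjil}^2-Y_{ikjl}^2$. After symmetrizing we obtain
\begin{gather*}
\tau(h\wedge h,Y,Y)=\tfrac12|\hat Yh|^2+\tfrac12\sum c_{ijkl}Y_{ijkl}^2,\\
4c_{ijkl}=2h_ih_j+2h_kh_l-(h_i+h_j)(h_k+h_l).
\end{gather*}
The coefficients depend only on $h_0$, so it suffices to show that $\sum c_{ijkl}Y_{ijkl}^2\leq\frac14|h|^2\sum Y_{ijkl}^2$.

If an index is repeated we may assume that $k=i$. Then
\[
4c_{ijil}=-(h_i-h_j)(h_i-h_l)\leq\tfrac14(h_j-h_l)^2\leq|h|^2.
\]
For four distinct indices, consider together $\alpha_1=Y_{ijkl}$, $\alpha_2=Y_{iklj}$ and $\alpha_3=Y_{iljk}$. Their sum is zero, so $3\alpha_m^2\leq2|\alpha|^2$. Let $t_1=\frac12(h_i+h_j-h_k-h_l)$, and define $t_2,t_3$ from the other two pairings. Then $|t|\leq|h|$, and the coefficient of $\alpha_m^2$ is $\frac14(3t_m^2-|t|^2)$. The three terms add up to
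\[
\tfrac14\sum_m t_m^2(3\alpha_m^2-|\alpha|^2)\leq\tfrac14|h|^2|\alpha|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{cubic}
Every curvature operator satisfies $|\tau(\cR)|\leq\theta|\cR|^3$, where $\theta=3/\sqrt2$.
\end{lemma}

\begin{proof}
Let $\cR$ maximize $\tau$ on the unit sphere, and suppose that the maximum $\theta_*$ exceeds $\theta$. We have $Q(\cR)=\theta_*\cR$. Let $\lambda_\alpha$ be the eigenvalues of $\cR$, and $\sigma_m$ those of $\hat\cR$ on symmetric tensors. Since $|\hat\cR|^2=4$,
\[
\sum\lambda_\alpha^2=1,\qquad\sum\sigma_m^2=3,\qquad\theta_*=\tfrac32\sum\lambda_\alpha^3+\tfrac12\sum\sigma_m^3.
\]
If $h$ is a unit eigentensor for $\sigma_m$, Lemma \ref{J} gives
\[
\theta_*\sigma_m=2\tau(h\wedge h,\cR,\cR)\leq\sigma_m^2+1.
\]
Now $\sigma+1/\sigma\leq\theta$ on $[1/\sqrt2,\sqrt2]$, and $\sigma_m\leq\sqrt2$ by (\ref{op}). Hence $\sigma_m<1/\sqrt2$.

Next let $\phi_\alpha\in\mathfrak{so}(n)$ be orthonormal eigenvectors of $\cR$. The normal form of a skew matrix shows that $\mathrm{ad}_{\phi_\alpha}$ has operator norm at most $\sqrt2$. The Lie algebra formula for $\cR^\#$ then gives
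\[
\theta_*\lambda_\gamma=\lambda_\gamma^2+\tfrac12\sum_{\alpha,\beta}\lambda_\alpha\lambda_\beta\langle[\phi_\gamma,\phi_\alpha],\phi_\beta\rangle^2\leq\lambda_\gamma^2+\tfrac12\sum_\alpha\lambda_\alpha^2\,|[\phi_\gamma,\phi_\alpha]|^2\leq1.
\]
So $\lambda_\gamma<1/\sqrt2$ as well, and $\theta_*\leq\frac{3}{2\sqrt2}+\frac{3}{2\sqrt2}=\theta$. This is a contradiction.
\end{proof}

\section{Pinched Weyl Curvature}

The derivative of $|\cR|^2/|\Ric|^2$ in the direction $Q(\cR)$ is $-2\Theta/|\Ric|^4$, where
\[
\Theta=|\cR|^2\langle\hat\cR(\Ric),\Ric\rangle-|\Ric|^2\tau(\cR).
\]
In this section we determine the sign of $\Theta$.

\begin{proposition}\label{key}
Let $n\geq13$, and let $\cR$ be a curvature operator with $\scal>0$ and $|W|\leq\delta_n\scal/n$. Then $\Theta\geq0$. If $\Theta=0$, then $\cR$ is a positive multiple of $\Pi\wedge\Pi$, where $\Pi$ is an orthogonal projection of rank at least $8n/9$.
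\end{proposition}

We first show that $\Theta$ can be nonpositive only when $\cR$ is close to such an operator.

\begin{lemma}\label{close}
In the situation of Proposition \ref{key}, suppose that $\scal=n$ and $\Theta\leq0$. Put $a=|\Ric|^2/n$. Then
\[
1\leq a\leq\frac98,\qquad|\Ric^2-a\Ric|\leq0.03\,|\Ric|^2,\qquad\Bigl|\cR-\frac{\Ric\wedge\Ric}{n-a}\Bigr|\leq0.03.
\]
\end{lemma}

\begin{proof}
We have $\Ric=g+E$ and $|E|^2=n(a-1)$. Set
\[
\varepsilon=\frac1{n-1}\leq\frac1{12},\qquad b=1+\varepsilon,\qquad\delta=\delta_n=\frac{1-8\varepsilon}{18},\qquad\Xi=X+(2-b)E.
\]
The two sides of (\ref{norm}) equal $\beta n^2/(2(n-1)p)$, where
\[
\beta=1-\frac{2(n-1)p}{n^2}|W|^2\geq1-2\delta^2\geq\frac{161}{162}.
\]
Differentiating (\ref{norm}) in the direction $Q(\cR)$ and using (\ref{QW}) gives
\[
\frac1p\langle\hat\cR(\Ric),\Ric\rangle-\tau(\cR)=\frac{n^2a}{2(n-1)p}-\tau(W)-\frac1p\langle W,T\rangle.
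\]
From (\ref{QRic}) and (\ref{T}) we get $\langle\hat\cR(\Ric),\Ric\rangle=na^2+2\langle W,T\rangle-G/n$, with
\[
G=|E|^4+\frac{2n}{p}\langle X,E\rangle+\frac{n}{n-1}|E|^2=\frac{2(n-1)}{p}|T|^2+\frac{n(n-1)}{p^2}|\Xi|^2.
\]
Substituting these three expressions into $\Theta$, we find
\[
\frac\Theta n=a^2|W|^2-a\tau(W)-\frac{a+\beta b}{p}\langle W,T\rangle+\frac{\beta}{p^2}|T|^2+\frac{\beta n}{2p^3}|\Xi|^2.
\]
Let $\nu=(a+\beta b)/(2\beta)$. Then
\[
\beta\nu^2\leq\frac{(a+b)^2}{4}+\frac{1-\beta}{4\beta}a^2\leq\frac{(a+b)^2}{4}+0.028\,\delta a^2.
\]
Completing the square and using $\Theta\leq0$ and Lemma \ref{cubic}, we obtain
\begin{equation}\label{square}
\beta\Bigl|\frac Tp-\nu W\Bigr|^2+\frac{\beta n}{2p^3}|\Xi|^2\leq F(a)|W|^2,
\end{equation}
where
\[
F(a)=\theta\delta a+0.028\,\delta a^2-\tfrac14(a-b)(3a+b).
\]
The function $F$ is decreasing on $[1,\infty)$. Since $\frac98-b=\frac94\delta$, it satisfies
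\[
F(1)\leq0.1195(1-8\varepsilon)+\varepsilon+\tfrac14\varepsilon^2\leq\tfrac18,\qquad F(\tfrac98)\leq\tfrac98\delta\bigl(2.153-\tfrac{35}{16}\bigr)<0.
\]
If $W\neq0$, then (\ref{square}) forces $a<9/8$. If $W=0$, it forces $T=0$ and $\Xi=0$, and then (\ref{T}) gives $a=1$ or $a=b$. This proves the first claim.

As $F(a)\leq1/8$, inequality (\ref{square}) also yields
\[
|T/p-\nu W|\leq0.02,\qquad|\Xi|\leq0.502\,n\delta\leq0.028\,n(1-8\varepsilon).
\]
Put $Z=\Ric^2-a\Ric=\Xi+(b-a)E$. We have $|b-a|\leq1/8$ and $\sqrt{a-1}/a\leq0.32$, so
\[
\frac{|Z|}{na}\leq0.028(1-8\varepsilon)+0.04\sqrt\varepsilon\leq0.028+\frac{0.04^2}{4\cdot0.224}\leq0.03.
\]
This is the second claim.

Finally, the Ricci tensor of $\cR-\Ric\wedge\Ric/(n-a)$ is the traceless tensor $Z/(n-a)$. So the Ricci part of this operator has norm
\[
\frac{|Z|}{(n-a)\sqrt p}\leq\frac{0.03\,na}{(n-a)\sqrt{11}}\leq0.012.
\]
With $\ell=p/(n-a)$, its Weyl part is $(1-\ell\nu)W-\ell(T/p-\nu W)$. Since $\frac{11}{12}\leq\ell\leq1$ and $1\leq\nu\leq1.11$, this has norm at most $0.11/18+0.02\leq0.027$. The third claim follows from $0.012^2+0.027^2<0.03^2$.
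\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $\Theta\leq0$. Normalize $\scal=n$ and apply Lemma \ref{close}. Write
\[
\rho=\frac{\Ric}{|\Ric|}=\kappa g+\rho_0,\qquad m_j=\tr\rho^j,\qquad\eta=\rho^2-m_3\rho,\qquad d=m_3-\kappa.
\]
Thus $\eta$ is the component of $\rho^2$ orthogonal to $\rho$. We have
\[
\kappa=(na)^{-1/2}\leq0.278,\qquad a\kappa\leq0.295,\qquad|\rho_0|^2=1-1/a\leq1/9.
\]
The second claim of the lemma says that $|\rho^2-a\kappa\rho|\leq0.03$. Therefore
\begin{equation}\label{numbers}
|\eta|\leq0.03,\qquad-0.03\leq d\leq0.065,\qquad m_4\leq0.106.
\end{equation}
Let $P=\rho\wedge\rho$, so that $2|P|^2=1-m_4$. Since $|\cR|^2\geq1/2$, the third claim shows that the angle between $\cR$ and $P$ is acute and has sine at most $0.03\sqrt2$. We now rescale $\cR$, which does not affect $\rho$ or the sign of $\Theta$, so that
\[
\cR=P+Y,\qquad Y\perp P,\qquad|Y|\leq0.031.
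\]
Then $\langle\hat\cR\rho,\rho\rangle=1-m_4$, and
\begin{equation}\label{expand}
\frac{\Theta}{|\Ric|^2}=(1-m_4)(|P|^2+|Y|^2)-\tau(P)-3\langle Q(P),Y\rangle-3\tau(P,Y,Y)-\tau(Y).
\end{equation}

In an eigenbasis of $\rho$ the operator $Q(P)$ is diagonal, with entries $\rho_i^2\rho_j^2+\rho_i\rho_j(1-\rho_i^2-\rho_j^2)$. That is,
\[
Q(P)=P+\rho^2\wedge\rho^2-2\rho^3\wedge\rho=(1-m_3^2)P+\eta\wedge\eta-2(\rho\eta)\wedge\rho.
\]
The first expression gives
\begin{align*}
(1-m_4)|P|^2-\tau(P)&=\tfrac12(m_4-m_3^2)-\tfrac12(m_6-m_4^2)\\
&\geq\tfrac12|\eta|^2-\tfrac12|(\rho+m_3g)\eta|^2,
\end{align*}
because $m_6-m_4^2=|\rho^3-m_4\rho|^2\leq|\rho^3-m_3^2\rho|^2$. The second gives
\[
\langle Q(P),Y\rangle=\langle\eta\wedge\eta,Y\rangle-\langle\hat Y\rho,\rho\eta\rangle.
\]

Next we use that $\rho$ is proportional to the Ricci tensor of $\cR$. This implies that $\hat Yg$ is $\eta$ plus a multiple of $\rho$. On the other hand $\hat Y\rho\perp\rho$, as $Y\perp P$. Hence
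\[
\hat Y\rho=\kappa\eta+\zeta,
\]
where $\zeta$ is the component of $\hat Y\rho_0$ orthogonal to $\rho$. By (\ref{op}), $|\zeta|\leq\frac{\sqrt2}{3}|Y|$.

Insert these formulas in (\ref{expand}), and apply Lemmas \ref{J} and \ref{cubic} to its last two terms. The result is
\begin{align*}
\frac{\Theta}{|\Ric|^2}\geq{}&\tfrac12\sum_i\eta_i^2\bigl(1-(\rho_i+m_3)^2+6\kappa\rho_i-3\kappa^2\bigr)\\
&+3\langle\zeta,\rho_0\eta\rangle-3\langle\eta\wedge\eta,Y\rangle\\
&+\bigl(1-m_4-\tfrac32|\rho_0|^2-\theta|Y|\bigr)|Y|^2-\tfrac32|\zeta|^2.
\end{align*}
Write $r_i=\rho_i-\kappa$, so that $|r_i|\leq1/3$. By (\ref{numbers}) the bracket in the first line is
\[
1-(r_i+d-\kappa)^2-6\kappa d\geq1-\bigl(\tfrac13+0.03+0.278\bigr)^2-6\cdot0.278\cdot0.065\geq0.48.
\]
The second line has absolute value at most $\bigl(\frac{\sqrt2}{3}+\frac{0.09}{\sqrt2}\bigr)|\eta||Y|\leq0.54|\eta||Y|$. The third line is at least $\bigl(1-0.106-\frac16-0.066-\frac13\bigr)|Y|^2\geq0.32|Y|^2$. Thus
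\[
0\geq\frac{\Theta}{|\Ric|^2}\geq0.24|\eta|^2-0.54|\eta||Y|+0.32|Y|^2.
\]
This quadratic form is positive definite, since $0.54^2<4\cdot0.24\cdot0.32$. So $\eta=0$, $Y=0$ and $\Theta=0$. In particular $\rho$ is a multiple of a projection, whose rank is $\scal^2/|\Ric|^2=n/a\geq8n/9$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cones}]
For $c=2(n-1)$ the cone is the invariant ray through $I$. Otherwise its boundary is a smooth hypersurface of $\{\scal>0\}$. On $\Omega_c$, formula (\ref{norm}) and $|\Ric|^2\geq\scal^2/n$ give
\[
c|W|^2\leq\frac{2(n-1)-c}{2n(n-1)}\,\scal^2.
\]
The hypothesis implies $c\geq\frac{324}{163}(n-1)$, and hence $|W|\leq\delta_n\scal/n$. By Proposition \ref{key}, $Q$ never points out of $\Omega_c$ along the boundary. Since $\scal$ is nondecreasing along the ODE, the cone is invariant.
\end{proof}

\section{Shrinkers}

We use three general facts. A shrinker has $\scal\geq0$ \cite{Chen}, and by the strong maximum principle either $\scal>0$ or $M=\R^n$ \cite{PRS}. Its fundamental group is finite \cite{Wylie}. Finally, $\int_M|\Ric|^2e^{-f}d\mathrm{vol}<\infty$ \cite{MS}. From now on we assume that $\scal>0$.

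The following is a version for quotients of the Yau--Naber Liouville theorem in \cite{PW}. Only the numerator has to be integrable.

\begin{lemma}\label{Liouville}
Let $u\geq0$ and $v>0$ be locally Lipschitz, with $u\in L^2(e^{-f}d\mathrm{vol})$. Suppose that
\[
\Delta_fu\geq V_1u,\qquad\Delta_fv\leq V_2v
\]
weakly, where $V_1,V_2$ are locally bounded and $V_1\geq V_2$ on $\{u>0\}$. Then $u/v$ is constant, and $V_1=V_2$ almost everywhere on $\{u>0\}$.
\end{lemma}

\begin{proof}
Let $z=u/v$, and let $\phi$ be a compactly supported Lipschitz function. Test the first inequality with $\phi^2u$ and the second with $\phi^2u^2/v$, and subtract. With integrals taken against $e^{-f}d\mathrm{vol}$, we get
\[
\int(V_1-V_2)\phi^2u^2\leq-\int v^2\langle\nabla z,\nabla(\phi^2z)\rangle\leq-\frac12\int\phi^2v^2|\nabla z|^2+2\int u^2|\nabla\phi|^2.
\]
Take $\phi=1$ on a ball of radius $r$ about a fixed point, with $|\nabla\phi|\leq1/r$, and let $r\to\infty$.
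\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\geq13$]
Let $H>0$ be the square root of either side of (\ref{norm}); the right side is positive by hypothesis. As a function of $\cR$, $H$ is a Lorentzian norm, so it is concave where $\scal>0$ and $H>0$. Therefore (\ref{Lap}) gives $\Delta_fH\leq V_2H$, with
\[
V_2=2\lambda-\frac{2}{H^2}\Bigl(\frac1p\langle\hat\cR(\Ric),\Ric\rangle-\tau(\cR)\Bigr).
\]
With $\rho=\Ric/|\Ric|$, it also gives $\Delta_f|\Ric|=V_1|\Ric|$, where
\[
V_1=2\lambda-2\langle\hat\cR\rho,\rho\rangle+|\nabla\rho|^2.
\]
By Proposition \ref{key},
\[
V_1-V_2=|\nabla\rho|^2+\frac{2\Theta}{H^2|\Ric|^2}\geq0.
\]
So Lemma \ref{Liouville} shows that $\nabla\rho=0$ and $\Theta=0$. Hence $\cR=K\,\Pi\wedge\Pi$ for a positive function $K$ and a parallel projection $\Pi$ of rank $k\geq3$. The contracted Bianchi identity reads $\Pi\nabla K=\frac k2\nabla K$, so $K$ is constant. By the de Rham theorem the universal cover is $S^k\times\R^{n-k}$.
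\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
The stated bound is at most $\delta_n\scal/n$ exactly when
\[
18n\sqrt{(n-1)/(n-3)}\leq(n-2)(n-9),
\]
which holds for $n\geq30$. By (\ref{cyl}), the cylinders that satisfy the bound are those with $k\geq n-2$, and equality holds for $k=n-2$.
\end{proof}

\section{One-Sided Bounds}

We now prove Theorem \ref{onesided}. The argument also covers $n=4$ when (\ref{lower}) is strict everywhere, and we include that case. Let $\xi\geq0$ be the largest eigenvalue of $E$, and let $-\mu\leq0$ be the least complex sectional curvature of $W$. Set
\[
h=\frac{\scal}{n(n-1)}-\mu,\qquad B=\xi g-E\geq0,\qquad D=(\tr B)^2-|B|^2\geq0.
\]
Then $\tr B=n\xi$ and $D=n(n-1)\xi^2-|E|^2$. The hypothesis (\ref{lower}) is equivalent to
\begin{equation}\label{h}
h\geq\frac{n-4}{np^2}\,\scal,
\end{equation}
so $h>0$ in all the cases considered.

We will apply Lemma \ref{Liouville} to $\xi/h$. Up to parametrization, the sublevel sets of this ratio are among the invariant cones introduced by Brendle \cite{Brendle18}, and Lemma \ref{ratio} below is an elliptic counterpart of his pinching estimate. The additional points are that (\ref{lower}) alone places a shrinker in these cones, and that the borderline case can be analyzed.

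Both $\xi$ and $\mu$ have the form $u=\max L(\cR)$, where $L$ ranges over a compact $O(n)$-invariant family of linear functionals. Such a function is locally semiconvex on $M$. We write $u'\leq\psi$ if at every point some maximizing $L$ satisfies $L(Q(\cR))\leq\psi$. Extending $L$ by radial parallel translation produces a lower barrier for $u$, so (\ref{Lap}) gives $\Delta_fu\geq2\lambda u-2\psi$ almost everywhere. By semiconvexity this also holds weakly. For minima, such as $h$, the inequalities are reversed.

\begin{lemma}\label{Ricci}
We have $\Ric\leq\frac{\scal}{n-2}\,g$.
\end{lemma}

\begin{proof}
Let $v$ be any unit vector in $\ker B$, and diagonalize $B$ in a basis containing $v$. Then
\begin{equation}\label{WE}
\langle\hat W(E)v,v\rangle=-\sum_jB_j\,W(v\wedge e_j)\leq n\mu\xi.
\end{equation}
So (\ref{QRic}) gives
\begin{equation}\label{xi}
\xi'\leq n\mu\xi+\frac{p\,\scal}{n(n-1)}\,\xi-\frac2p\,\xi^2+\frac{2}{np}|E|^2.
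\end{equation}
The largest eigenvalue of $\Ric-\frac{\scal}{p}g$ is $\omega=\xi-\frac{2\,\scal}{np}$. We have $\scal'=\scal^2/n+|E|^2$, so the terms in $|E|^2$ cancel in $\omega'$. Using (\ref{lower}) we are left with
\begin{equation}\label{omega}
\omega'\leq\frac{p^2+4}{np^2}\,\scal\,\xi-\frac2p\,\xi^2-\frac{2\,\scal^2}{n^2p}=\omega\Bigl(\frac{\scal}{n}-\frac{2\xi}{p}\Bigr).
\end{equation}
Apply Lemma \ref{Liouville} to the quotient of $\max\{\omega,0\}$ by $\scal$. Here $V_1-V_2=2|E|^2/\scal+4\xi/p$, which is positive where $\omega>0$. Hence $\omega\leq0$.
\end{proof}

Put $z=\xi/h$ and $s=\frac{n-4}{2p}<1$. Lemma \ref{Ricci} and (\ref{h}) show that $sz\leq1$, and that $\omega=0$ wherever equality holds.

\begin{lemma}\label{ratio}
Where $\xi>0$, let $t=\min\{1,2D/(n\xi)^2\}$. Then
\[
\frac{\xi'}{\xi}-\frac{h'}{h}\leq-h\bigl((1-t)(1-z)^2+t(1-sz)^2\bigr).
\]
\end{lemma}

\begin{proof}
Choose $\varphi$ with $W(\varphi)=-\mu$. Nonnegativity of complex sectional curvature is invariant under Hamilton's ODE \cite{BS,Wilking}. So if $S$ has this property and $S(\varphi)=0$, then $Q(S)(\varphi)\geq0$. Taking $S=W+\mu I$ and using (\ref{QW}), we get
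\[
\mu'\leq(n-1)\mu^2-\frac1pT(\varphi).
\]

To estimate $T=(B\wedge B)_W$, write the Hermitian form $B$ in blocks with respect to the plane of $\varphi$ and its orthogonal complement. Call the diagonal blocks $B_1,B_2$ and the off-diagonal block $C$. Formula (\ref{weyl}) gives
\[
pT(\varphi)=(n-4)\det B_1-\bigl(\tr B_1\tr B_2-|C|^2\bigr)+\frac{D}{n-1}.
\]
The bracket is at most $(\tr B)^2/4$. It is also at most $D/2$, because the difference is the sum of the second elementary symmetric functions of $B_1\geq0$ and $B_2\geq0$. So the bracket is at most $tn^2\xi^2/4$, while $\det B_1\geq0$.

Now eliminate $\mu$ and $|E|^2$ in favor of $h$ and $D$, both here and in (\ref{xi}). This gives
\begin{align*}
\xi'&\leq\frac{2\,\scal}{n}\,\xi-nh\xi+2\xi^2-\frac{2D}{np},\\
h'&\geq\frac{2\,\scal}{n}\,h-(n-1)h^2+\xi^2-\frac{(n-4)D}{np^2}-\frac{tn^2\xi^2}{4p^2}.
\end{align*}
Therefore
\[
\frac{\xi'}{\xi}-\frac{h'}{h}\leq-h(1-z)^2-\frac{2D}{np\,\xi}(1-sz)+\frac{tn^2}{4p^2}\,hz^2.
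\]
Since $sz\leq1$, we may replace $D$ by its lower bound $tn^2\xi^2/2$. The last two terms then become
\[
th\Bigl(-\frac np\,z+\frac{n(3n-8)}{4p^2}\,z^2\Bigr)=th\bigl((1-z)^2-(1-sz)^2\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
We have $\xi\leq|\Ric|$, and $D/\xi\leq n(n-1)\xi$ is locally bounded. So Lemma \ref{Liouville} applies to $\xi/h$, and $z$ is constant. If $z>0$, the right side in Lemma \ref{ratio} vanishes identically. This leaves three cases. In two of them we use that a compact Einstein manifold with positive complex sectional curvature has constant curvature. That is trivial in dimension three, and in higher dimensions it follows from \cite{Brendle10}, Theorem 1, which needs only positive isotropic curvature.

If $z=0$, then $M$ is Einstein and its complex sectional curvatures are at least $h>0$. So it is a quotient of $S^n$.

If $z=1$ and $t\equiv0$, then $D=0$, so $B$ has rank one. Let $x$ be a unit vector in its image. As $W$ is trace free, we can choose $v\perp x$ in (\ref{WE}) with $W(v\wedge x)\geq0$. This removes the term $n\mu\xi$ from (\ref{xi}). A second application of Lemma \ref{Liouville}, now with $V_1-V_2\geq2n\mu$, gives $\mu=0$. Thus $W=0$, and Theorem \ref{PW} applies.

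Finally suppose that $sz=1$ and $t\equiv1$. Then $n\geq5$, $\omega\equiv0$, and $B=\frac{\scal}{p}g-\Ric$ has rank at least two. We work on the open dense set where this rank is locally constant, and argue as in Section 3 of \cite{PW}. For a local unit section $v$ of $\ker B$, differentiating $Bv=0$ twice and using (\ref{omega}) gives
\[
2\sum_i\langle B\nabla_{e_i}v,\nabla_{e_i}v\rangle=\langle(\Delta_fB)v,v\rangle\leq0.
\]
So $\ker B$ is parallel. If $x\perp\ker B$ is a unit vector, then (\ref{weyl}) and (\ref{lower}) give
\[
0=\sec(v,x)\geq\frac1p\,\Ric(x,x).
\]
Hence every nonzero eigenvalue of $B$ is at least $\scal/p$. Since $\tr B=2\,\scal/p$, there are exactly two of them, both equal to $\scal/p$. By continuity $\Ric=\frac{\scal}{p}\Pi$ on all of $M$, with $\Pi$ a parallel projection of rank $p\geq3$. The contracted Bianchi identity makes $\scal$ constant, so the universal cover is $N^p\times\R^2$ with $N$ compact and Einstein. By (\ref{weyl}) and (\ref{lower}), the complex sectional curvatures of $N$ are at least $\scal/p^2$. So $N$ is round. Conversely, on $S^{n-2}\times\R^2$ the mixed planes give equality in (\ref{lower}).
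\end{proof}

\begin{remark}
If the constant in (\ref{lower}) is replaced by a smaller one, then Lemma \ref{Ricci} implies that the isotropic curvature is uniformly positive. In that case one could also finish by quoting \cite{BT}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main} for $4\leq n\leq12$]
In these dimensions $(n-1)(n-2)^2<100n$. Since $\mu\leq|W|$, inequality (\ref{lower}) is strict everywhere. The preceding proof shows that $M$ is a finite quotient of $S^n$ or $S^{n-1}\times\R$.
\end{proof}

\end{document}
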